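\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Bayesian Games without $\eps$-equilibria\\ for every $\eps<1-2/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge3$ and $\eps<1-\frac2n$ we construct an $n$ player Bayesian
game, with finitely many actions and payoffs in $[0,1]$, that has
non-measurable equilibria but no measurable $\eps$-equilibrium. The bound is
optimal to within $2^{1-n}/n$. With $m$ actions for each player and no
restriction on the number of players, the optimal bound is exactly
$1-\frac1m$.
\end{abstract}

\noindent{\bf Key words}: Bayesian games, approximate equilibria, free
semi-group action, entropy

\section{Introduction}

When a game has no equilibrium, one asks how close to an equilibrium its
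players can come. Once the payoffs are scaled to lie in $[0,1]$, the answer is
a number. Our subject is how large that number can be for a Bayesian game.

A {\em Bayesian game} consists of a probability space $(\Omega,\mathcal F,\mu)$
and, for each of finitely many players $i$, a sigma field
$\mathcal F_i\subseteq\mathcal F$, a finite action set $A_i$ and a measurable
payoff $u_i:\Omega\times\prod_jA_j\to[0,1]$. A strategy of Player $i$ is an
$\mathcal F_i$-measurable map to the simplex $\Delta(A_i)$, and $U_i(s)$ is his
expected payoff from the profile $s$. The profile is a {\em Harsanyi
$\eps$-equilibrium} if $U_i(s_i',s_{-i})\le U_i(s)+\eps$ for all $i$ and all
strategies $s_i'$. Let $\eps_n$ be the supremum of those $\eps$ for which some
$n$ player game has no Harsanyi $\eps$-equilibrium.

If the information sets are finite, a player can also evaluate his actions at
each information set separately, and this requires no measurability. A
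profile, measurable or not, that is optimal at every information set is a
{\em Bayesian equilibrium}.

The model is due to Harsanyi (1967), and Milgrom and Weber (1985) proved that
equilibria exist when information is absolutely continuous. Simon (2003) found
a game with no measurable equilibrium. Hellman (2014) found one in which no
measurable profile is nearly optimal at every information set. Hellman and
Levy (2022) proved that purely atomic games with a hyperfinite common knowledge
relation do have Harsanyi $\eps$-equilibria for all $\eps>0$.

That Harsanyi $\eps$-equilibria can fail to exist was discovered by Simon and
Tomkowicz (2018). Their game has three players, two actions each, and payoffs
between $0$ and $2000$. It has non-measurable Bayesian equilibria and no
Harsanyi $\frac1{1000}$-equilibrium, a gap of less than $10^{-6}$ after
scaling. Two player examples followed in Batu, Simon and Tomkowicz (2021),
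who use a group action, and in Simon and Tomkowicz (2022). They too concern
sufficiently small $\eps$.

In this paper we prove that for every $n\ge3$
\[
1-\frac2n\ \le\ \eps_n\ \le\ 1-\frac2n+\frac{2^{1-n}}n .
\]
The lower bound is the main result (Theorem~\ref{main}). For three players it
raises the constant of Simon and Tomkowicz to any number below $\frac13$. In
our game exactly two players win, whatever happens. Yet against any measurable
strategies of the others, each player can win with probability nearly one. The
game can be given finite information sets, and then it has Bayesian equilibria
(Theorem~\ref{finite}). The action sets are very large. If instead we fix the
number $m$ of actions and allow many players, the optimal constant is
$1-\frac1m$ (Theorem~\ref{actions}). In particular it is $\frac12$ for two
actions.

The upper bound (Theorem~\ref{upper}) holds for all information structures.
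Similar constants occur for finite games, where the issue is computation in
polynomial time. The guarantee $1-\frac1n$ of H\'emon, de Rougemont and Santha
(2008) was improved for large $n$ to about $1-\frac{1.58}n$ by Tang, Ding and
Fang (2026), and Li and Li (2026) obtain about $0.31$ for two players.
Deligkas, Fearnley, Hollender and Melissourgos (2022) showed that $\frac12$ is
the computational threshold for graphical games with two actions. We use none
of these results.

From Simon and Tomkowicz (2018) we take the shift space of a free semi-group,
and the plan of showing by induction that no finite depth determines the
behaviour of the players. Their parity rule needs the players to be nearly
optimal, which cannot be assumed when $\eps$ is large. We replace it by
forecasts and fines. Other borrowed tools are credited where they appear.

The second section defines the game, and the third proves the lower bound. The
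fourth makes the information sets finite. The fifth proves the upper bound, the
sixth treats a fixed number of actions, and the last lists what remains open.

\section{The Game}

Fix $n\ge3$ and $0<\gamma<1$. Choose an integer $C\ge18n^2/\gamma$ and put
\[
S=2\cdot10^6C^2,\qquad k=10^{12}\,2^{12S}.
\]
We write $[k]$ for $\{1,\dots,k\}$.

\paragraph{Forecasts and keys.}
Let $K$ be a set of $k$ {\em colours}, let $W=K^k$ be the set of
{\em patterns}, and put $D=2|W|$. A {\em forecast} is a probability vector on
$W$ whose entries are positive multiples of $1/D$. Let $\mathcal P$ be the
finite set of forecasts. For each $\pi\in\Delta(W)$ there is a forecast
$P\ge\pi/2$, because the integers $\max(1,\lceil|W|\pi(w)\rceil)$ sum to at
most $D$.

A {\em key} is a pair $r=(\prec,h)$, where $\prec$ is a linear order on
$W\times[D]$ and $h:W\to K$ is any function. The set $R$ of keys carries the
uniform distribution. Given a key $r$ and a forecast $P$, take the
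$\prec$-first element of the $D$ element set $\{(w,d):d\le DP(w)\}$ and call its
pattern $w(r,P)$. Define the colour $\kappa(r,P)=h(w(r,P))$. This is the
sampling device of Broder (1997). For fixed forecasts $P,P'$ and a random key,
\begin{equation}\label{sample}
\Pr\big(w(r,P)=w(r,P')=w\big)\ \ge\ \tfrac12\min\big(P(w),P'(w)\big).
\end{equation}
Indeed the union of the two sets has at most $2D$ elements, its first element
is uniformly distributed, and if that element lies in both sets it is first in
both.

\paragraph{Questions and answers.}
Let $G^+$ be the free semi-group on $[k]$ with identity $e$, regarded as a tree
in which the children of $U$ are $U1,\dots,Uk$. Give $X=R^{G^+}$ the product
measure. For $x\in X$ define the shift $x_U\in X$ by $(x_U)^V=x^{UV}$. Thus $x$
consists of the root key $x^e$ and the independent subtrees $x_1,\dots,x_k$.

The {\em question at $x$} is $q(x)=(x^U)_{|U|\ge2}$. Let $Y$ be the space of
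questions and $\lambda$ the distribution of $q(x)$. An {\em answer} is a tuple
\[
(\phi,P_1',\dots,P_k'),\qquad \phi:R^k\to\mathcal P,\quad P_c'\in\mathcal P.
\]
Let $B$ be the finite set of answers. If a player gives this answer to the
question at $x$, then
\begin{itemize}
\item his {\em near forecast} is $P=\phi\big((x_1)^e,\dots,(x_k)^e\big)$ and
his {\em colour at $x$} is $\kappa(x^e,P)$;
\item his {\em far forecasts} are the $P_c'$ and his {\em guesses} are the
colours $\kappa\big((x_c)^e,P_c'\big)$.
\end{itemize}
No forecast can depend on the key that turns it into a colour.

\paragraph{Trials.}
A {\em trial} involves three players, called upper, middle and lower. Nature
draws $y\in X$ and, independently, a uniform $c_0\in[k]$. Put $x=y_{c_0}$. The
upper player answers the question at $y$, the middle player the question at
$x$, and the lower player the $k$ questions at $x_1,\dots,x_k$.

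Let $P'$ be the upper player's far forecast with index $c_0$. Let $P$ be the
middle player's near forecast and $g_1,\dots,g_k$ his guesses. Let $O\in W$ be
the pattern of the lower player's colours at $x_1,\dots,x_k$. Both $P$ and $P'$
are meant to predict $O$. Put
\[
Q(w)=\min\big(P(w),P'(w)\big),\qquad |Q|=\sum_wQ(w),\qquad
Q_c(a)=\sum_{w:\,w_c=a}Q(w).
\]
The {\em fines} of the upper and the middle player are, respectively,
\begin{equation}\label{fines}
\frac{P(O)}{P'(O)}\qquad\mbox{and}\qquad
\frac{Q(O)}{P(O)}\left(\frac1{|Q|}
+\frac1k\sum_{c:\,g_c=O_c}\frac1{Q_c(O_c)}\right).
\end{equation}
Both lie between $0$ and $2D$. The lower player is not fined.

\paragraph{Information and payoffs.}
Let $\mathcal J$ be the set of three element sets of players. Number the
members of each $J\in\mathcal J$ by $0,1,2$ modulo $3$. Trial $i$ of $J$ has
$i-1,i,i+1$ as its upper, middle and lower players. A {\em round} consists of
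the three trials of every $J$. The {\em $J$-fine} of a member of $J$ is the sum
of his two fines in the trials of $J$.

Nature draws $T$ rounds, with all trials independent. Each player then has
$M=T\binom{n-1}2(k+2)$ {\em real} questions. The real questions of any one
player are independent, each with distribution $\lambda$. For each player
Nature adds $N-M$ independent {\em dummy} questions with distribution $\lambda$,
and shuffles his $N$ questions by an independent uniform permutation. The
integers $T$ and $N$ are fixed in the proof of Theorem~\ref{main}.

A player sees only his shuffled list, an element of $Y^N$. His action assigns
an element of $B^{\mathcal J}$ to each position in the list. In a trial of $J$
the $J$ components serve as the answers.

In each $J$ the member with the largest average $J$-fine over the $T$ rounds
is {\em eliminated}, ties being broken in a fixed order. Every three players
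include one who is eliminated, so at most two survive. The survivors are the
winners, and if there are fewer than two we add eliminated players in a fixed
order until there are two. Winners receive $1$ and the others $0$.

The space $\Omega$ of Nature's choices is a Cantor set, and the payoffs depend
on finitely many of its coordinates.

\section{No Harsanyi $\eps$-equilibria below $1-\frac2n$}

We first consider one triple whose members answer each question separately. A
{\em rule} is a measurable map $\sigma:Y\to\Delta(B)$. A player follows it by
drawing his answers independently, from $\sigma(q)$ at the question $q$. Let
$F_i(\sigma_0,\sigma_1,\sigma_2)$ be the expected sum of the two fines of Player
$i$ when these rules are followed. A {\em random rule} is a jointly measurable
family of rules $\sigma_\theta$, where $\theta$ is drawn once, independently of
all the questions.

The fines are likelihood ratios, so a correct forecaster pays little. This is
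the principle behind the competitive optimality of Bell and Cover (1980).

\begin{lemma}\label{reply}
If $\sigma_1,\sigma_2$ are independent random rules, there is a rule $\sigma_0$
with $\E F_0(\sigma_0,\sigma_1,\sigma_2)\le6$. The same holds for the other two
players.
\end{lemma}

\begin{proof}
For $j=1,2$ let $\pi_j(x)$ be the distribution, given $x$, of the pattern of
Player $j$'s colours at $x_1,\dots,x_k$, averaged over his random rule. It
depends only on $x_1,\dots,x_k$. Hence $\pi_1(x)$ is determined by $q(x)$ and
the keys $(x_c)^e$, and each $\pi_2(x_c)$ is determined by $q(x)$. So Player $0$
can answer $q(x)$ in such a way that his near forecast is at least $\pi_1(x)/2$
and his far forecast with index $c$ is at least $\pi_2(x_c)/2$. Taking always
the first suitable forecast makes this rule measurable.

In either trial in which Player $0$ is fined, condition on $y$, $c_0$ and the
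answers of the upper and middle players. By independence, $O$ still has
distribution $\pi_j(x)$, where $j$ is the lower player. If Player $0$ is the
upper player then $j=2$ and $\pi_2(x)\le2P'$, so his expected fine is at most
$2\sum_wP(w)=2$. If he is the middle player then $j=1$ and $\pi_1(x)\le2P$, so it
is at most
\[
2\sum_wQ(w)\left(\frac1{|Q|}
+\frac1k\sum_{c:\,w_c=g_c}\frac1{Q_c(g_c)}\right)=4.\qedhere
\]
\end{proof}

However, the three players cannot all pay little. If they did, then correct
guesses of colours that depend on deep parts of the tree would keep producing
correct guesses of colours that depend on still deeper parts.

\begin{lemma}\label{large}
For any three rules, $\max_iF_i(\sigma_0,\sigma_1,\sigma_2)>C$.
\end{lemma}

\begin{proof}
Suppose that $F_i\le C$ for all $i$. Attach to every node of the tree three
more independent variables, uniform on $[0,1]$, which the players use to draw
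their answers at that node. We keep the letters $x,y,X$ for these enlarged
trees. The colour $\kappa_i(x)$, the near forecast $P_i(x)$ and the guesses
$g_i(x,c)$ of Player $i$ are now measurable functions of $x$, and each trial is
a function of $(y,c_0)$.

\medskip\noindent{\em Step 1: choosing a scale.}
In trial $i$ put $\rho_i=Q(O)/P(O)$ and
\[
\alpha_i(p)=\tfrac1k\,\big|\{c:\ g_c=O_c\mbox{ and }Q_c(O_c)\le p\}\big|.
\]
For $v>0$, the sum of $2^s$ over the positive integers $s$ with $v\le2^{-s}$ is
at most $2/v$. The bound on the middle fines therefore gives
\[
\sum_{s=S+1}^{2S}2^s\sum_{i}\E\big[\rho_i\,\alpha_i(2^{-s})\big]\le6C.
\]
So we can fix $p=2^{-s}$, with $S<s\le2S$, such that
$\E[\rho_i\alpha_i(p)]\le6Cp/S$ for all three $i$. By (\ref{fines}) and Markov's
inequality, in trial $i$ each of
\[
\rho_i\ge\frac1{40C},\qquad \frac{\rho_i}{|Q|}\le40C,\qquad
\rho_i\,\alpha_i(p)\le\frac{240Cp}S
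\]
fails with probability at most $\frac1{40}$. When all three hold,
$|Q|\ge1/(1600C^2)$ and $\alpha_i(p)\le9600C^2p/S$. Hence, outside an event of
probability $\frac3{40}$,
\begin{equation}\label{good}
|Q|\ge p\qquad\mbox{and}\qquad\alpha_i(p)\le p/200.
\end{equation}
Put $\beta=p^2/800$, and note that $k\ge10^{12}p^{-6}$.

\medskip\noindent{\em Step 2: hidden colours.}
Let $\mathcal D_j$ be generated by the variables at the nodes of length less
than $j$, so that $\mathcal D_0$ is trivial. Call $\kappa_i(x)$
{\em $j$-hidden} if
\[
\Pr(\kappa_i=a\mid\mathcal D_j)(x)\le\beta\qquad\mbox{for }a=\kappa_i(x).
\]
By martingale convergence the probability of this tends to $0$ as
$j\to\infty$. Define
\[
\Lambda_{i,j}(x)=\{c:\ g_i(x,c)=\kappa_{i+1}(x_c)
\mbox{ and $\kappa_{i+1}(x_c)$ is $j$-hidden}\}.
\]
Then $\E|\Lambda_{i,j}|\to0$. We obtain a contradiction by proving, for all $i$
and $j$,
\begin{equation}\label{claim}
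\Pr\big(|\Lambda_{i,j}|\ge pk/100\big)\ge\tfrac12 .
\end{equation}

\medskip\noindent{\em Step 3: a sufficient condition.}
Let $\mathcal H$ be generated by all the variables of $y$ except the $k$ keys
$(y_c)^e$. Put $z_{i,j}(y,c)=\Pr(c\in\Lambda_{i-1,j}(y)\mid\mathcal H)$. We show
that (\ref{claim}) holds for $(i-1,j)$ if some $X^*\subseteq X$ of probability
at least $\frac12$ satisfies
\begin{equation}\label{suff}
\Pr\big(y_{c_0}\in X^*\mbox{ and }z_{i,j}(y,c_0)<p/8\big)\le\tfrac1{10}.
\end{equation}
By Markov's inequality, with probability at least $\frac35$ fewer than $k/4$
indices $c$ have both $y_c\in X^*$ and $z_{i,j}(y,c)<p/8$. The $y_c$ are
independent, so by Chebyshev's inequality at least $0.45k$ of them lie in $X^*$
with probability at least $\frac{19}{20}$. Hence $\sum_cz_{i,j}(y,c)\ge pk/40$
with probability at least $\frac{11}{20}$.

The far forecasts at $y$ are $\mathcal H$-measurable. So given $\mathcal H$, the
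event $c\in\Lambda_{i-1,j}(y)$ depends only on the key $(y_c)^e$, and these $k$
events are independent. If their probabilities sum to at least $pk/40$, then by
Chebyshev's inequality at least $pk/100$ of them occur with probability at
least $\frac{19}{20}$. Finally, $\frac{11}{20}\cdot\frac{19}{20}>\frac12$.

In what follows we use trial $i$, with $x=y_{c_0}$. Given $c_0$, its data
$P,P',O$ and $\Lambda_{i,j}(x)$ are $\mathcal H$-measurable, and
\[
\kappa_i(x)=\kappa(x^e,P),\qquad g_{i-1}(y,c_0)=\kappa(x^e,P').
\]

\medskip\noindent{\em Step 4: the case $j=0$.}
The function $h$ in the root key makes $\kappa_i$ uniform on $K$. Since
$1/k\le\beta$, every colour is $0$-hidden. By (\ref{sample}),
$z_{i,0}(y,c_0)\ge|Q|/2$. Thus (\ref{good}) gives (\ref{suff}) with $X^*=X$.

\medskip\noindent{\em Step 5: from $j$ to $j+1$.}
Assume (\ref{claim}) for $(i,j)$, and let $X^*=\{|\Lambda_{i,j}|\ge pk/100\}$.
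Let $V(x)$ be the set of patterns $w$ for which there are at least $2\beta k$
indices $c$ such that $w_c=\kappa_{i+1}(x_c)$ and $\kappa_{i+1}(x_c)$ is
$j$-hidden. This set does not depend on $x^e$.

Suppose that $x\in X^*$ and (\ref{good}) holds. Then at least $pk/200$ of the
indices $c\in\Lambda_{i,j}(x)$ have $Q_c(O_c)>p$. Let $f(w)$ be the proportion of
these indices at which $w_c=O_c$. Then $\sum_wQ(w)f(w)>p$. As $|Q|\le1$ and
$f\le1$, the patterns with $f(w)\ge p/2$ have $Q$-mass at least $p/2$. They
belong to $V(x)$, since $\frac p2\cdot\frac{pk}{200}=2\beta k$. By
(\ref{sample}),
\begin{equation}\label{agree}
\Pr\big(w(x^e,P)=w(x^e,P')\in V(x)\ \big|\ \mathcal H,c_0\big)\ge p/4.
\end{equation}
On this event $g_{i-1}(y,c_0)=\kappa_i(x)$.

It remains to see that this colour is usually hidden. Write
$w_i(x)=w(x^e,P_i(x))$. Let $Z$ be the event that $w_i(x)\in V(x)$ and
$\kappa_i(x)$ is not $(j+1)$-hidden. Let $\mathcal D'$ be generated by the same
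variables of $x$ as $\mathcal D_{j+1}$, except for the function $h$ in the root
key.

Given $\mathcal D'$ the subtrees $x_c$ are independent, each conditioned on its
own $\mathcal D_j$. For a fixed pattern $w$, the event that $\kappa_{i+1}(x_c)$
equals $w_c$ and is $j$-hidden has conditional probability at most $\beta$. So
Chebyshev's inequality gives
\[
\nu(w):=\Pr\big(w_i(x)=w\in V(x)\mid\mathcal D'\big)
\le\Pr\big(w\in V(x)\mid\mathcal D'\big)\le\frac1{\beta k}.
\]
Since $h$ is independent of $(\mathcal D',w_i,V)$, conditioning on
$\mathcal D_{j+1}$ gives the same $\nu$. Fewer than $1/\beta$ colours have
conditional probability above $\beta$, so by the Cauchy--Schwarz inequality
\[
\Pr(Z\mid\mathcal D_{j+1})^2\le\frac1\beta\sum_{a\in K}\nu\big(h^{-1}(a)\big)^2.
\]
The average of the last sum over $h$ is at most
$\sum_w\nu(w)^2+\frac1k\le\frac2{\beta k}$. Therefore
$\Pr(Z)\le\beta^{-1}\sqrt{2/k}\le p/320$. It follows that
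$\Pr(Z\mid\mathcal H,c_0)\le p/8$ outside an event of probability $\frac1{40}$.

Together with (\ref{agree}), this gives $z_{i,j+1}(y,c_0)\ge p/8$ whenever
$x\in X^*$, outside an event of probability
$\frac3{40}+\frac1{40}=\frac1{10}$. By Step 3, (\ref{claim}) holds for
$(i-1,j+1)$.
\end{proof}

In the game a player's answer may depend on his whole list. The dummy
questions, an idea of Feige and Kilian (2000), make him behave almost as if he
followed a random rule. Our proof is of the kind used for finite de Finetti
theorems by Brand\~ao and Harrow (2017) and by Berta, Gavalakis and
Kontoyiannis (2023).

We write $H$ for entropy and $I$ for mutual information. We use Pinsker's
inequality, that relative entropy $\delta$ implies total variation distance at
most $\sqrt{\delta/2}$, and the standard inequality
\begin{equation}\label{super}
I(a;\xi_1,\dots,\xi_l\mid\zeta)\ge\sum_sI(a;\xi_s\mid\zeta)
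\quad\mbox{if the $\xi_s$ are independent given $\zeta$.}
\end{equation}

\begin{lemma}\label{dummy}
For every $M$ and $\eta>0$ there is an $N$ with the following property. For
each strategy of a player there is a random rule, with answers in
$B^{\mathcal J}$, such that the two resulting joint distributions of his $M$
real questions and their answers are within $\eta$ in total variation.
\end{lemma}

\begin{proof}
Put $\ell=\log|B^{\mathcal J}|$. Take an integer $L\ge M\ell/\eta^2$ and let
$N=(L+L^2)M$. Let $Z_s=(q_s,b_s)$, $s\in[N]$, be the questions and their answers,
listed in their order before the shuffle. This sequence is exchangeable, and
the $q_s$ are independent.

The numbers $H_t=H(b_{t+1}\mid q_{t+1},Z_1,\dots,Z_t)$ lie in $[0,\ell]$ and are
non-increasing. Choose $t\le(L-1)M$ with $H_t-H_{t+M}\le\ell/L$. Put
$\theta=(Z_1,\dots,Z_t)$, and let $\sigma_\theta(q)$ be a measurable version,
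defined everywhere, of the distribution of $b_{t+1}$ given $\theta$ and
$q_{t+1}=q$. Let $\mathbf q,\mathbf b$ be the questions and answers with indices
$t+1,\dots,t+M$. They are distributed like the real ones.

Compare the distribution of $(\theta,\mathbf q,\mathbf b)$ with that in which
$\theta$ and $\mathbf q$ are independent and $\mathbf b$ follows $\sigma_\theta$.
The relative entropy of the first with respect to the second is
\[
I(\theta;\mathbf q)+MH_t-H(\mathbf b\mid\theta,\mathbf q).
\]
There are at least $L^2$ disjoint blocks of $M$ questions after index $t$. By
exchangeability and (\ref{super}),
\[
I(\theta;\mathbf q)=I(b_1,\dots,b_t;\mathbf q\mid q_1,\dots,q_t)
\le t\ell/L^2\le M\ell/L.
\]
Expand $H(\mathbf b\mid\theta,\mathbf q)$ by the chain rule, and condition each
answer on all the other pairs of the block. This gives
$H(\mathbf b\mid\theta,\mathbf q)\ge MH_{t+M-1}\ge MH_t-M\ell/L$. So the relative
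entropy is at most $2M\ell/L\le2\eta^2$, and Pinsker's inequality applies.
\end{proof}

\begin{theorem}\label{main}
For suitable $T$ and $N$, every player has, against any measurable strategies
of the others, a strategy with expected payoff at least $1-\gamma$. Hence the
game has no Harsanyi $\eps$-equilibrium for $\eps<1-\frac2n-\gamma$, and
$\eps_n\ge1-\frac2n$.
\end{theorem}

\begin{proof}
When all players follow rules, the rounds are independent and identically
distributed, and the fines are bounded. Choose $T$ so that, for any rules, with
probability at least $1-\gamma/3$ every average $J$-fine differs from its
expectation by less than $C/4$. This fixes $M$. Take $N$ from
Lemma~\ref{dummy} with $\eta=\gamma/(3n)$.

Fix a player $i$ and strategies of the others. Given the trials, the real
answers of different players are independent, and the distribution of each
player's real answers depends only on his own real questions. So we may replace
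the other players, one at a time, by independent random rules from
Lemma~\ref{dummy}. Whatever Player $i$ does, this changes his expected payoff by
at most $\gamma/3$.

For each $J$ containing $i$, apply Lemma~\ref{reply} to the $J$ components of
the random rules of the other two members. Let Player $i$ answer all his
questions by the rules so obtained. By Markov's inequality, outside an event of
probability $\binom{n-1}2\frac{12}C\le\gamma/3$ the rules drawn by the others
give him an expected $J$-fine of at most $C/2$ in every such $J$. By
Lemma~\ref{large}, each such $J$ then has another member with expected $J$-fine
above $C$. By the choice of $T$, Player $i$ is then eliminated with probability
at most $\gamma/3$. So his payoff in the actual game is at least $1-\gamma$.

The payoffs always sum to $2$. In any profile some player therefore receives at
most $2/n$, and he can gain at least $1-\frac2n-\gamma$.
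\end{proof}

\section{Bayesian equilibria}

Let $\Gamma$ be a game on a compact metric space $\Omega$ in which each
$\mathcal F_i$ is generated by a continuous map $t_i$ to a compact metric space.
We call $t_i$ the {\em type} of Player $i$. The game above has this form. We
build from $\Gamma$ a game $\Gamma_d$ whose information sets have at most $d$
points.

Let $G$ be the free product of cyclic groups $G_1,\dots,G_n$ of order $d$.
Joining each element $g\in G$ to the cosets $gG_1,\dots,gG_n$ gives a tree. Label
its vertices at random, moving outward from the identity $e$. The label
$\omega_e$ has distribution $\mu$. A coset $gG_i$ that is reached from $g$ gets
the label $t_i(\omega_g)$. Its other $d-1$ elements get independent labels from
the conditional distribution of $\mu$ given this value of $t_i$.

The labels of the $d$ elements of a coset are independent and identically
distributed given the label of the coset. Hence this Markov chain has the same
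description from any starting element, and left translation by $G$ preserves
its distribution.

The states of $\Gamma_d$ are the labellings $\omega=(\omega_g)_{g\in G}$ in which
$t_i$ is constant on each coset $gG_i$. The information sets of Player $i$ are
the orbits of $G_i$, and his sigma field consists of the $G_i$-invariant Borel
sets. At $\omega$ he gives equal weight to the states $g\omega$, $g\in G_i$. In
particular he knows $t_i=t_i(\omega_e)$. The actions are those of $\Gamma$, and
the payoffs are $u_i(\omega_e,\cdot)$.

The players now know far more, but they can hardly use it to correlate their
actions. The next proof is a conditional form of the entropy inequality for
processes on trees found in Bowen (2010) and Backhausz and Szegedy (2018).

\begin{lemma}\label{project}
Let $f$ be a measurable profile of $\Gamma_d$, and define the profile $s$ of
$\Gamma$ by $s_i=\E[f_i\mid t_i]$. The expected payoffs from $f$ and from $s$
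differ by at most
$\delta_d=\big(\frac1{2d}\sum_i\log|A_i|\big)^{1/2}$.
\end{lemma}

\begin{proof}
Let $a=(a_1,\dots,a_n)$ be the actions drawn from $f(\omega)$. For $r\ge0$ let
$\mathcal E_r$ be generated by the labels within distance $2r$ of $e$, and
$\mathcal V_{i,r}$ by those within distance $2r$ of the vertex $G_i$. So
$\mathcal E_0$ is generated by $\omega_e$ and $\mathcal V_{i,0}$ by $t_i$.

Fix $r\ge1$. The elements at distance $2r-1$ from $G_i$ lie in $d$ branches. Let
$\xi_i^0$ list the labels of those in the branch through $e$, and let $\xi_i$
list the others. Then $\mathcal V_{i,r}$ is generated by
$\mathcal V_{i,r-1},\xi_i^0,\xi_i$, and $\mathcal E_r$ by
$\mathcal E_{r-1},\xi_1,\dots,\xi_n$. Also $\mathcal V_{i,r-1}$ and $\xi_i^0$ are
determined by $\mathcal E_{r-1}$. Given $\mathcal E_{r-1}$ the $\xi_i$ are
independent, and the distribution of $\xi_i$ depends only on
$\mathcal V_{i,r-1}$. Therefore
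\begin{align*}
I(a;\mathcal E_r\mid\mathcal E_{r-1})
&\ge\sum_iI(a_i;\xi_i\mid\mathcal E_{r-1})
=\sum_iI(a_i,\mathcal E_{r-1};\xi_i\mid\mathcal V_{i,r-1},\xi_i^0)\\
&\ge\sum_iI(a_i;\xi_i\mid\mathcal V_{i,r-1},\xi_i^0)\\
&=\sum_i\Big(I(a_i;\mathcal V_{i,r}\mid\mathcal V_{i,r-1})
-I(a_i;\xi_i^0\mid\mathcal V_{i,r-1})\Big)\\
&\ge\Big(1-\frac1d\Big)\sum_iI(a_i;\mathcal V_{i,r}\mid\mathcal V_{i,r-1}).
\end{align*}
The first and last inequalities use (\ref{super}). For the last, the $d$
branches are independent given $\mathcal V_{i,r-1}$, and each carries the same
information about $a_i$ because $f_i$ is $G_i$-invariant.

Summing over $r$ gives
\[
H(a\mid\omega_e)-H(a\mid\omega)\ge
\Big(1-\frac1d\Big)\sum_i\big(H(a_i\mid t_i)-H(a_i\mid\omega)\big).
\]
Since $H(a\mid\omega)=\sum_iH(a_i\mid\omega)$, we get
\[
\sum_iH(a_i\mid t_i)-H(a\mid\omega_e)\le\frac1d\sum_i\log|A_i|.
\]
The left side is the relative entropy of the distribution of $(\omega_e,a)$ with
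respect to the distribution of the state and actions of $\Gamma$ under $s$.
Pinsker's inequality completes the proof.
\end{proof}

\begin{theorem}\label{finite}
If $\Gamma$ has no Harsanyi $\eps'$-equilibrium and $\eps<\eps'$, then for large
$d$ the game $\Gamma_d$ has a Bayesian equilibrium and no Harsanyi
$\eps$-equilibrium. In particular, for all $n\ge3$ and $\eps<1-\frac2n$ there is
such an $n$ player game with finite information sets, in which two players
always receive $1$ and the others $0$.
\end{theorem}

\begin{proof}
Let $f$ be a Harsanyi $\eps$-equilibrium of $\Gamma_d$ and define $s$ as in
Lemma~\ref{project}. Any strategy $s_i'$ of $\Gamma$ is also a strategy of
$\Gamma_d$. Applying the lemma to $f$ and to $(s_i',f_{-i})$ shows that $s$ is a
Harsanyi $(\eps+2\delta_d)$-equilibrium of $\Gamma$. For large $d$ this is
impossible.

Bayesian equilibria exist by compactness, as in Simon (2003). The set of all
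profiles, measurable or not, is a product of simplices, one for each information
set of each player. The payoff at an information set is a continuous function
of finitely many coordinates, and it is affine in the coordinate of that set. So
the best reply correspondence has a closed graph and non-empty convex values. It
has a fixed point by the theorem of Glicksberg (1952).
\end{proof}

\section{Harsanyi $\eps$-equilibria in every game}

To show that Theorem~\ref{main} is nearly optimal, we let each player coarsen a
best reply to a randomly chosen level. The players with the two finest levels
then do as well as if they had not coarsened at all.

\begin{theorem}\label{upper}
Every Bayesian game with $n\ge2$ players has a Harsanyi $\eps$-equilibrium for
every $\eps>1-\frac2n+\frac{2^{1-n}}n$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and an integer $L$. For each player $j$ we choose finite fields
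$\mathcal G_j^1\subseteq\dots\subseteq\mathcal G_j^{L+1}\subseteq\mathcal F_j$,
starting from the trivial field. Write $s_j^l=\E[s_j\mid\mathcal G_j^l]$, and say
that $s_j$ has {\em level $l$} if it is $\mathcal G_j^l$-measurable. We require,
for all $i,j$ and all strategies $s_j$,
\begin{equation}\label{level}
|U_i(s_j,s_{-j})-U_i(s_j^{l+1},s_{-j})|\le\delta
\quad\mbox{whenever $s_{-j}$ has level $l\le L$.}
\end{equation}
This can be arranged inductively. There are finitely many pure profiles $s_{-j}$
of level $l$, and so finitely many functions
$\E[u_i(\cdot,a_j,s_{-j})\mid\mathcal F_j]$. Choose $\mathcal G_j^{l+1}$ so that
each of them is uniformly within $\delta/2$ of a $\mathcal G_j^{l+1}$-measurable
function. This gives (\ref{level}) for pure $s_{-j}$. The general case follows
because $U_i$ is affine in each strategy.

By Kakutani's theorem there is a profile $y$ of level $L+1$ such that, with
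\[
z_j=\frac1L\sum_{l=1}^Ly_j^l,
\]
each $y_i$ is a best reply to $z_{-i}$ among the strategies of level $L+1$. We
show that $z$ is the required profile.

Put $\|v\|=\E\sum_a|v(a)|$ and $d(l)=\sum_j\|y_j^{l+1}-y_j^l\|$. Replacing $s_j$
by $s_j'$ changes a payoff by at most $\|s_j-s_j'\|$. The increments
$y_j^{l+1}-y_j^l$ are orthogonal in $L^2$, and their squared $L^2$ norms sum to
at most $1$. Hence
\begin{equation}\label{incr}
\frac1L\sum_{l=1}^Ld(l)\le\sum_j\sqrt{|A_j|/L}.
\end{equation}

Fix $i$. Let $l_1,\dots,l_n$ be independent and uniform in $[L]$, and put
\[
t=\max_{j\ne i}l_j,\qquad g=U_i\big(y_i,(y_j^{l_j})_{j\ne i}\big)\in[0,1].
\]
By (\ref{level}), no strategy gives Player $i$ more than $\E g+\delta$ against
$z_{-i}$. Also $U_i(z)=\E\,U_i(y_1^{l_1},\dots,y_n^{l_n})$.

Consider a tuple of distinct levels with $l_i>t$. By (\ref{level}), its term in
the last expectation is at least $g-2\delta$. Now exchange the levels of Player
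$i$ and of the player $j$ with $l_j=t$. Suppressing the remaining players, the
term of the new tuple is
\begin{align*}
U_i(y_i^t,y_j^{l_i})&\ge U_i(y_i^t,y_j^{t+1})-\delta\\
&\ge U_i(y_i^{t+1},y_j^t)-\delta-d(t)\ \ge\ g-2\delta-d(t).
\end{align*}
Among tuples of distinct levels, the exchange is a bijection from those where
$l_i$ is largest to those where it is second largest. Ties have probability at
most $n^2/(2L)$. Given the other levels, $l_i>t$ has probability $1-t/L$. As all
terms are non-negative,
\[
U_i(z)\ge2\,\E\big[g\,(1-t/L)\big]-4\delta-n^2/L-\E d(t).
\]
So Player $i$ can gain at most
\[
\E\max(2t/L-1,\,0)+5\delta+n^2/L+\E d(t).
\]
Here $\E d(t)\le\sum_{j\ne i}\E d(l_j)$, which tends to $0$ as $L\to\infty$ by
(\ref{incr}). The first term tends to
\[
\int_{1/2}^1(2v-1)(n-1)v^{n-2}\,dv=1-\frac2n+\frac{2^{1-n}}n.\qedhere
\]
\end{proof}

\section{A fixed number of actions}

A player with $m$ actions who mixes uniformly receives at least $1/m$ of what any
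strategy would give him. So a game with $m$ actions for each player has a
Harsanyi $(1-\frac1m)$-equilibrium. Nothing better can be guaranteed. In the
proof, the comparison of two trees that agree to a given depth is the bivariate
method of Aldous and Bandyopadhyay (2005).

\begin{theorem}\label{actions}
For every $m\ge2$ and $0\le\eps<1-\frac1m$ there is a game with finitely many
players, $m$ actions each and finite information sets, that has a Bayesian
equilibrium and no Harsanyi $\eps$-equilibrium.
\end{theorem}

\begin{proof}
By Theorem~\ref{finite} it suffices, for each such $\eps$, to find a game of the
form considered in Section 4 that has no Harsanyi $\eps$-equilibrium. Put
$\delta=(1-\frac1m-\eps)/7$. Choose positive integers $k,\ell,b,L$ with
\[
(1-\delta^2/8)^k\le\delta^2/4,\qquad \ell>2\sqrt m/\delta,\qquad
b\ge km/\delta,\qquad L\ge1/\delta.
\]
A key is now a pair $(\xi,h)$, with $\xi\in\{0,\frac1b,\dots,\frac{b-1}b\}$ and
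$h:\{0,\dots,\ell\}^{km}\to[m]$. Let $X$ be the space of $k$-ary trees with
independent uniform keys. For $v_1,\dots,v_k\in\Delta([m])$ put
\[
\Phi(x;v_1,\dots,v_k)
=h\Big(\big(\lfloor\ell v_c(a)+\xi\rfloor\big)_{c\in[k],\,a\in[m]}\Big),
\qquad\mbox{where }(\xi,h)=x^e.
\]

There are $n$ players, with $n$ large. Nature draws $x\in X$. Independently for
each player she draws a uniform length in $\{0,\dots,L\}$ and a uniform node $U$
of that length. The player is placed at $U$ and sees only $x_U$. He receives $1$
if every child of $U$ is occupied and his action is $\Phi(x_U;v_1,\dots,v_k)$,
where $v_c$ is the empirical distribution of the actions taken at $Uc$.
Otherwise he receives $0$.

Let $s$ be a Harsanyi $\eps$-equilibrium. Put $\bar s=\frac1n\sum_js_j$ and
\[
\tau(x)=\Phi\big(x;\bar s(x_1),\dots,\bar s(x_k)\big).
\]
Consider a player $i$ and his node $U$. The probability that $|U|=L$ is at most
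$\delta$. Given $x$ and $U$ with $|U|<L$, the other players are placed and act
independently. For $n$ large, depending only on the parameters above,
Chebyshev's inequality shows that with probability at least $1-\delta$ every
$v_c$ differs from $\bar s(x_{Uc})$ by less than $1/(2b\ell)$ in each
coordinate. For each $c$ and $a$, at most one value of $\xi$ brings
$\ell\,\bar s(x_{Uc})(a)+\xi$ closer than $1/(2b)$ to an integer. The key at $U$
is independent of the $x_{Uc}$, so such a value occurs with probability at most
$km/b\le\delta$.

Thus, outside an event of probability $3\delta$, Player $i$ is paid exactly when
he plays $\tau(x_U)$. Comparing $s_i$ with the strategy $\tau$ and averaging over
$i$ gives
\begin{equation}\label{corr}
\E\langle\bar s,\mathbf 1_\tau\rangle\ge1-6\delta-\eps=\tfrac1m+\delta,
\end{equation}
where $\mathbf 1_\tau$ is the unit vector of the action $\tau$.

Let $\E_j$ be conditional expectation given the keys at the nodes of length less
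than $j$. Let $x,x'$ agree at those nodes and be independent elsewhere. Put
$p_j=\Pr(\tau(x)=\tau(x'))$. We prove by induction that, in the Euclidean norm,
\begin{equation}\label{ind}
p_j\le\tfrac1m+\tfrac{\delta^2}4\qquad\mbox{and}\qquad
\E|\bar s-\E_j\bar s|^2\ge\tfrac{\delta^2}4 .
\end{equation}
As $\tau$ is uniformly distributed, $p_0=\frac1m$. Suppose the first inequality
holds for $j$. With $u$ the uniform vector,
$\E|\E_j\mathbf 1_\tau-u|^2=p_j-\frac1m\le\delta^2/4$. Hence
$\E\langle\E_j\bar s,\mathbf 1_\tau\rangle\le\frac1m+\frac\delta2$. Subtracting
this from (\ref{corr}) and applying the Cauchy--Schwarz inequality gives the
second inequality for $j$.

It follows that $\E|\bar s(x)-\bar s(x')|^2\ge\delta^2/2$. Squared distances in
the simplex are at most $2$, so $|\bar s(x)-\bar s(x')|\ge\delta/2$ with
probability at least $\delta^2/8$. At depth $j+1$ the pairs $(x_c,x_c')$ are
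independent copies of the pair at depth $j$. So with probability at least
$1-\delta^2/4$ some $c$ has $|\bar s(x_c)-\bar s(x_c')|\ge\delta/2>\sqrt m/\ell$.
Then $h$ is evaluated at two different arguments, and its values agree with
probability $\frac1m$. This proves the first inequality for $j+1$.

The second inequality of (\ref{ind}), valid for all $j$, contradicts martingale
convergence.
\end{proof}

\section{Conclusion: open questions}

What is the exact value of $\eps_n$? We have shown that $n(1-\eps_n)$ lies between
$2-2^{1-n}$ and $2$, but we have not closed this gap. For three players
$\frac13\le\eps_3\le\frac5{12}$. Is $\eps_n=1-\frac2n$ for all large $n$?

What happens with two players? Our fines need three. The example of Simon and
Tomkowicz (2022) and Theorem~\ref{upper} give $0<\eps_2\le\frac14$.

Finally, Theorem~\ref{main} uses very many actions and Theorem~\ref{actions} very
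many players. What is the best constant when both numbers are fixed, for instance
with three players and two actions?

\section{References}

\begin{description}

\item[Aldous, D. and Bandyopadhyay, A. (2005)], A Survey of Max-type Recursive
Distributional Equations, {\em Annals of Applied Probability}, Vol. 15,
pp. 1047--1110.

\item[Backhausz, \'A. and Szegedy, B. (2018)], On Large Girth Regular Graphs and
Random Processes on Trees, {\em Random Structures and Algorithms}, Vol. 53,
pp. 389--416.

\item[Batu, T., Simon, R. S. and Tomkowicz, G. (2021)], A Continuous Paradoxical
Colouring Rule Using Group Action, arXiv:2106.02084.

\item[Bell, R. and Cover, T. (1980)], Competitive Optimality of Logarithmic
Investment, {\em Mathematics of Operations Research}, Vol. 5, pp. 161--166.

\item[Berta, M., Gavalakis, L. and Kontoyiannis, I. (2023)], A Third
Information-Theoretic Approach to Finite de Finetti Theorems, arXiv:2304.05360.

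\item[Bowen, L. (2010)], A Measure-conjugacy Invariant for Free Group Actions,
{\em Annals of Mathematics}, Vol. 171, pp. 1387--1400.

\item[Brand\~ao, F. and Harrow, A. (2017)], Quantum de Finetti Theorems under
Local Measurements with Applications, {\em Communications in Mathematical
Physics}, Vol. 353, pp. 469--506.

\item[Broder, A. (1997)], On the Resemblance and Containment of Documents,
{\em Proceedings of Compression and Complexity of Sequences}, pp. 21--29.

\item[Deligkas, A., Fearnley, J., Hollender, A., Melissourgos, T. (2022)],
Tight Inapproximability for Graphical Games, arXiv:2209.15151.

\item[Feige, U. and Kilian, J. (2000)], Two-Prover Protocols: Low Error at
Affordable Rates, {\em SIAM Journal on Computing}, Vol. 30, pp. 324--346.

\item[Glicksberg, I. (1952)], A Further Generalization of the Kakutani Fixed
Point Theorem, with Application to Nash Equilibrium Points, {\em Proceedings of
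the American Mathematical Society}, Vol. 3, pp. 170--174.

\item[Harsanyi, J. (1967)], Games with Incomplete Information Played by Bayesian
Players, {\em Management Science}, Vol. 14, pp. 159--182.

\item[Hellman, Z. (2014)], A Game with No Bayesian Approximate Equilibria,
{\em Journal of Economic Theory}, Vol. 153, pp. 138--151.

\item[Hellman, Z. and Levy, Y. J. (2022)], Equilibria Existence in Bayesian Games:
Climbing the Countable Borel Equivalence Relation Hierarchy, {\em Mathematics of
Operations Research}, doi:10.1287/moor.2021.1135.

\item[H\'emon, S., de Rougemont, M. and Santha, M. (2008)], Approximate Nash
Equilibria for Multi-player Games, {\em Algorithmic Game Theory}, LNCS 4997,
pp. 267--278.

\item[Li, D. and Li, H. (2026)], A Simple Algorithm Breaking the 1/3 Barrier for
Approximate Nash Equilibria in Bimatrix Games, arXiv:2610.05317.

\item[Milgrom, P. and Weber, R. (1985)], Distributional Strategies for Games with
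Incomplete Information, {\em Mathematics of Operations Research}, Vol. 10,
pp. 619--632.

\item[Simon, R. S. (2003)], Games of Incomplete Information, Ergodic Theory, and
the Measurability of Equilibria, {\em Israel Journal of Mathematics}, Vol. 138,
pp. 73--92.

\item[Simon, R. S. and Tomkowicz, G. (2018)], A Bayesian Game without
$\eps$-equilibria, {\em Israel Journal of Mathematics}, Vol. 227, pp. 215--231;
arXiv:1702.02090.

\item[Simon, R. S. and Tomkowicz, G. (2022)], A Measure Theoretic Paradox from a
Continuous Colouring Rule, arXiv:2203.11158.

\item[Tang, J., Ding, S. and Fang, C. (2026)], Breaking the One-Player Extension
Barrier: History-Aware Repair for Multiplayer Approximate Nash Equilibria,
arXiv:2611.06076.

\end{description}

\end{document}
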